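\documentclass[envcountsame,runningheads]{llncs}
\usepackage{a4}
\usepackage{amssymb,amsmath}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\UU}{\mathsf{UP}\cap\mathsf{coUP}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\person}[1]{\textsc{#1}}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{myclaim}[theorem]{Claim}

\begin{document}
\title{Effective Images of Tame Real Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Images are harder to compute than pre-images, because they involve a real
quantifier. The numerical form of this quantifier, parametric maximization,
is $\NP$-hard even for smooth polynomial-time functions. We determine its
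complexity for \emph{tame} functions, those definable in some o-minimal
structure. Without any assumption of smoothness or growth, maximization and
every fixed nesting of minima and maxima drop to $\UU$. More precisely,
maximization preserves polynomial time for tame functions if and only if
every verifiable line can be fast-forwarded in polynomial time.

We also characterize when all of tame geometry is effective. In an o-minimal
structure generated by computable functions, all definable continuous
functions are computable iff all definable open functions are effectively
open iff all definable functions of one variable have computably bounded
growth. For generators on cubes and polynomially bounded structures, the
complexity bound extends to all first-order definitions.
\end{abstract}

\section{Introduction}
A real function is computable when pre-images of open sets can be enumerated
\cite{Weihrauch}. \person{Ziegler} \cite{Ziegler} studied the dual notion:
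an open function $f$ is \emph{effectively open} if a list of rational balls
with union $U$ can be converted into such a list for $f[U]$. Using
\textsf{Quantifier Elimination}, he proved this property for computable open
functions that are semi-algebraic over the computable reals, and he asked
whether computability and openness alone suffice.

The obstacle is the quantifier in ``$\exists z:f(z)=y$'', and it reappears in
real complexity theory. The distance from $y$ to the image of a cube is
$\min_z|f(z)-y|$. By the work of \person{Ko} and \person{Friedman}, the
operator
\[ f\quad\mapsto\quad f^*,\qquad f^*(x):=\max\nolimits_z f(x,z) \]
preserves polynomial time iff $\mathsf P=\NP$, even on $C^\infty$ functions;
see \cite{Friedman} and \cite[\textsc{Theorem~3.7}]{Ko}.
\person{Kawamura, M\"uller, R\"osnick} and \person{Ziegler} \cite{KMRZ} point
out that the hard examples are artificial, and ask on which classes of
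functions maximization is efficient. The positive results discussed and
proved there rest on analyticity or on Gevrey bounds. These properties are
destroyed by a single maximization. The following one is not.

\begin{definition}\label{defTame}
A structure $\calR=(\IR;<,+,\cdot,\ldots)$ is \textsf{o-minimal} if every
subset of $\IR$ that is first-order definable in it, with real parameters, is
a finite union of points and intervals. A function is \textsf{tame} if it is
definable in some such structure. We write \textsf{$\emptyset$-definable} for
definable without parameters.
\end{definition}

Examples are all functions built from arithmetic, $\exp$, $\log$, the error
function and analytic functions on compact cubes, by composition, case
distinction, inversion, limits and maximization
\cite{Dries,Speissegger}. The complexity of maximizing tame functions turns
out to be that of a known discrete problem.

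\begin{definition}\label{defLine}
\begin{enumerate}
\item[a)] A \textsf{class} is a set $\calC$ of total string functions with
polynomially bounded output length that contains every function computable in
polynomial time with finitely many oracles from $\calC$. The smallest class
is $\FP$.
\item[b)] A function $f$ on a cube with integer corners is
\textsf{$\calC$-computable} if it has a polynomial modulus of continuity and
some function in $\calC$ maps $n$ (in unary) and a dyadic point $x$ to a
dyadic $2^{-n}$-approximation of $f(x)$.
\item[c)] A \textsf{$\calC$-line} is a total function $v(\omega,i)$ of a
string $\omega$ and a binary number $i\in\IN$, with polynomially bounded
output length, such that functions in $\calC$ compute $v(\omega,0)$ from
$\omega$, compute $v(\omega,i+1)$ from $(\omega,i,v(\omega,i))$, and decide
for given $(\omega,i,a)$ whether $a=v(\omega,i)$.
\end{enumerate}
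\end{definition}

For $\calC=\FP$, item b) is the usual notion of polynomial time \cite{Ko}.
Item c) is the problem \textsf{Sink-of-Verifiable-Line} \cite{AKV,BPR}, with
its promise required on all inputs. One can take a step along the line and
recognize its $i$-th vertex. To \emph{fast-forward} it means to find that
vertex for exponentially large $i$.

\begin{theorem}\label{thMain}
For every class $\calC$ the following are equivalent.
\begin{enumerate}
\item[i)] Every $\calC$-line belongs to $\calC$.
\item[ii)] For all $k,N$ and every tame $\calC$-computable
$f:[0,1]^k\times[0,1]^N\to\IR$, the function $f^*$ is $\calC$-computable.
\item[iii)] Item ii) holds for $k=1$, $N=2$ and $f$ of class $C^\infty$.
\end{enumerate}
If they hold, then in ii) a point $z$ with $f(x,z)\geq f^*(x)-2^{-n}$ can
also be found in $\calC$ from $n$ and dyadic $x$.
\end{theorem}

\begin{corollary}\label{corUP}
Let $f$ be tame and polynomial-time computable on a cube. Every function
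\[ x\;\mapsto\;\max_{z_1}\,\min_{z_2}\cdots\max_{z_r}\,f(x,z_1,\ldots,z_r) \]
is computable in polynomial time with an oracle in $\UU$. In particular,
approximating it is not $\NP$-hard unless $\NP=\mathsf{coNP}$.
\end{corollary}
\begin{proof}
Let $\calC=\FP^{\UU}$. Since $\mathsf P^{\UU}=\UU$, the graph of a
$\calC$-line $v$ lies in $\mathsf{UP}$. Guessing $v(\omega,i)$ together with
its unique certificate shows that the bits of $v$ are decided in $\UU$. So i)
holds. Now iterate ii), noting that $f^*$ is tame along with $f$.
\qed\end{proof}

The same bound therefore applies to the distance from the image of a tame
polynomial-time map, and to finding approximate pre-images and fixed points.
As in \cite{Ko,Ziegler}, the function is fixed and the algorithm may depend
on it.

Our second theorem concerns arbitrary first-order definitions, which may
involve exact equality. Recall that $\calR$ is \emph{polynomially bounded} if
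each definable $\psi:\IR\to\IR$ is eventually bounded by a power of its
argument.

\begin{theorem}\label{thGrowth}
Let $\calR=(\IR;<,+,\cdot,(f_i)_{i})$ be o-minimal.
\begin{enumerate}
\item[a)] If all $f_i:\IR^{d_i}\to\IR$ are computable, the following are
equivalent.
\begin{enumerate}
\item[i)] Every $\emptyset$-definable $\psi:\IR\to\IR$ is bounded on $\IN$ by
a computable function.
\item[ii)] Every $\emptyset$-definable open set is r.e.\ open.
\item[iii)] Every $\emptyset$-definable continuous function with open domain
is computable.
\item[iv)] Every $\emptyset$-definable open function with open domain is
effectively open.
\end{enumerate}
\item[b)] Let $\calC$ satisfy the conditions of Theorem~\ref{thMain}, and let
the $f_i$ be $\calC$-computable functions on cubes. Then all
$\emptyset$-definable continuous functions on cubes are $\calC$-computable
iff $\calR$ is polynomially bounded.
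\end{enumerate}
\end{theorem}

Taking the computable constants as the $f_i$ recovers Ziegler's theorem.
Condition i) still holds after adding $\exp$, the error function and all
computable analytic functions on cubes, because definable functions are then
bounded by iterates of $\exp$ \cite{LMS}. (A function on a cube is extended
to all of space via the nearest point of the cube.) For instance, a
computable open real-analytic map is effectively open on every rational box
whose closure lies in its domain, whatever the two dimensions are.

Earlier effective results in o-minimality, such as
\cite{MW,BS,JS}, concern decidability or bounds on the number of components
in particular structures. The decision procedure for $\exp$ in \cite{MW}
depends on Schanuel's Conjecture. Theorem~\ref{thGrowth} needs neither a
decision procedure nor elimination of quantifiers.

Section~\ref{secClassical} collects the classical tools.
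Sections~\ref{secUpper} and \ref{secLower} prove the implications
i)$\Rightarrow$ii) and iii)$\Rightarrow$i) of Theorem~\ref{thMain}; the
remaining one is trivial. Section~\ref{secGrowth} proves
Theorem~\ref{thGrowth}.

\section{Classical Tameness Theorems}\label{secClassical}
We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for its operator
norm. A \emph{definable family} consists of the fibers of one definable set.

\begin{fact}\label{facTame}
Let $\calR$ be o-minimal.
\begin{enumerate}
\item[a)] \cite{Dries} Definable sets admit cell decompositions over the same
parameters. In a definable family, the number of connected components is
bounded; so is, for functions of one variable, the number of intervals needed
to make them continuous and monotone. A definable function on $\IR^D$ is
$C^2$ off a closed definable set of dimension less than $D$. Definable maps
do not raise dimension. For definable $X\neq\emptyset$ we have
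$\dim(\overline X\setminus X)<\dim X$, and $X$ is not covered by countably
many definable sets of smaller dimension.
\item[b)] \cite{Speissegger} $(\calR,\exp)$ is o-minimal.
\item[c)] \cite{Miller} If $\calR$ is not polynomially bounded, it defines
$\exp$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{RSW}]\label{facRSW}
Let $1=\mu_0\leq\mu_1\leq\ldots$ be logarithmically convex with
$\sum_k\frac{\mu_k}{(k+1)\mu_{k+1}}=\infty$. The restrictions to $[-1,1]$ of
all $h\in C^\infty(\IR)$ with $|h^{(k)}|\leq k!\,\mu_k$ for all $k$ are
definable in one o-minimal structure.
\end{fact}

The next lemma is standard, cf.\ \cite{YC}.

\begin{lemma}\label{lemGrid}
Let $E\subseteq\IR^D$ range over a definable family.
\begin{enumerate}
\item[a)] For $0<r\leq1$, the points of a fixed cube within distance $r$ of
$E$ have volume at most $\vol E+O(r)$, uniformly in $E$.
\item[b)] Some finite set of dyadic points meets every member
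$E\subseteq[0,1]^D$ with $\vol E\geq\frac14$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide a cube into $J^D$ equal closed cells. A set $\Sigma$ from a definable
family of sets of dimension less than $D$ meets only $O(J^{D-1})$ cells. This
is clear for $D=1$. In general, a cell meeting $\Sigma$ either contains a
component of $\Sigma$ in its interior or meets $\Sigma$ in its boundary. All
but $O(1)$ of the $O(J)$ dividing hyperplanes meet $\Sigma$ in dimension less
than $D-1$, so induction gives the bound.

Apply this to $\Sigma=\partial E$. For a), slightly enlarge the cube and take
$J\approx1/r$. For b), take a large power of two for $J$. Then some cell
meets $E$ but not $\partial E$, so its vertices lie in $E$.
\qed\end{proof}

\section{Tame Maximization Reduces to Verifiable Lines}\label{secUpper}
Fix a class $\calC$ containing all $\calC$-lines, and an o-minimal structure.
By Fact~\ref{facTame}b) we may assume that it defines $\exp$.

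The proof is an induction on the number of parameters, in the spirit of
roadmap algorithms \cite{Canny}. Unlike there, the function is accessible
only through approximate values, and its maxima may lie on kinks. We first
use Brouwer's degree to make some near-maximizer part of a well-conditioned
solution of a square system. We then follow \emph{all} solutions of that
system while one parameter moves. Their number is known, which makes the walk
verifiable. The places where the walk could fail are located by a
maximization with one parameter less.

From now on the precision $n$ is a \emph{real} variable. All assertions refer
to sufficiently large $n$, and constants in $O(\cdot)$ depend only on the
families in question. A \emph{scale} is a function $2^{-q(n)}$, where $q$ is
a non-constant polynomial with coefficients in $\IN$. A dyadic input $n$
always comes with $\lceil n\rceil$ in unary.

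\begin{definition}
A definable function $F(n,u)$, continuous in $u$, is \textsf{admissible} if
the following hold on each bounded box of arguments $u$.
\begin{enumerate}
\item[a)] $|F|$ is bounded by the inverse of a scale.
\item[b)] For each scale $\varepsilon$ there is a scale $\sigma$ such that
moving $(n,u)$ by at most $\sigma(n)$ changes $F$ by at most
$\varepsilon(n)$.
\item[c)] For each scale $\varepsilon$, some function in $\calC$ approximates
$F$ at dyadic $(n,u)$ up to $\varepsilon(n)$.
\end{enumerate}
\end{definition}

Scales are admissible. So are sums, products, and binary minima and maxima of
admissible functions, quotients whose denominator is at least a scale, and
compositions whose inner function is bounded. A tame $\calC$-computable
function is admissible in its structure and does not depend on $n$. Hence the
implication i)$\Rightarrow$ii) and the last sentence of Theorem~\ref{thMain}
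follow from

\begin{proposition}\label{proMax}
Let $F(n,x,z)$ be admissible and real-valued, with $x\in[0,1]^k$ and
$z\in[0,1]^N$. For each scale $\varepsilon$, some function in $\calC$ maps
dyadic $(n,x)$ to a dyadic $z$ with $F(n,x,z)\geq F^*(n,x)-\varepsilon(n)$.
Consequently $F^*:=\max_zF$ is admissible.
\end{proposition}

We call such a $z$ \emph{$\varepsilon$-optimal}.

\subsection{Regular Values}
Let $W\subseteq\IR^D$ be a cube and $G:W\to\IR^D$. Call $c$ an
\emph{$\eta$-regular value} of $G$ if every $w\in W$ with $|G(w)-c|\leq\eta$
has the following properties: the closed $\eta$-ball around $w$ lies in $W$;
$G$ is $C^1$ near $w$; $G'(w)$ is invertible with
$\|G'(w)^{\pm1}\|\leq1/\eta$; and
\begin{equation}\label{eqTaylor}
|G(w+d)-G(w)-G'(w)d|\;\leq\;|d|^2/\eta\qquad\text{for }|d|\leq\eta .
\end{equation}
For such $w$ and $\eta\leq1$ it follows that
\begin{equation}\label{eqBilip}
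\eta|d|/2\;\leq\;|G(w+d)-G(w)|\;\leq\;2|d|/\eta
\qquad\text{for }|d|\leq\eta^2/2 .
\end{equation}
We need a version of the quantitative Sard Theorem \cite{YC} for functions
that are merely continuous.

\begin{lemma}\label{lemSard}
Let $G(n,u,w)\in\IR^D$ be admissible, with $u$ in a bounded box and $w\in W$.
For each scale $\lambda$ there is a scale $\eta\leq\lambda$ such that, for
all $u$, the $c\in[0,1]^D$ that are not $\eta$-regular for $G(n,u,\cdot)$
have volume at most $\lambda$.
\end{lemma}
\begin{proof}
It suffices to get $O(\lambda)$, since we may replace $\lambda$ by
$\lambda^2$. Choose a scale $\nu\leq\lambda$ such that $G$ varies by at most
$\lambda$ over distance $\nu$. Let $K\geq\nu^{-D-1}$ be the inverse of a
scale with $|G|\leq K$. Fix $(n,u)$.

By Fact~\ref{facTame}a), $G$ has variation $O(K)$ on each axis-parallel line.
So the set where some first partial derivative exceeds $K^2$ in absolute
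value has volume $O(1/K)$. Apply the same argument to the first partial
derivatives, replaced by $0$ where they are undefined or exceed $K^2$. As
boundaries of definable sets are null, it follows that outside a definable
set $E_0$ of volume $O(1/K)$, the map $G$ is $C^2$ with first partial
derivatives bounded by $K^2$ and second ones by $K^3$.

Let $E$ consist of the points of $W$ within distance $1/K$ of
$E_0\cup\partial W$. By Lemma~\ref{lemGrid}a), $\vol E=O(\nu^{D+1})$. So $E$
contains no ball of radius $\nu$, and each of its points is within $\nu$ of
$\partial E$. Therefore $G[E]$ lies within $\lambda$ of the set
$G[\partial E]$, which has dimension less than $D$. Furthermore
$E':=\{w\in W\setminus E:|\det G'(w)|\leq\lambda\}$ satisfies
$\vol G[E']\leq\lambda\vol W$. By Lemma~\ref{lemGrid}a) again, the
$c\in[0,1]^D$ within $\lambda$ of $G[E\cup E']$ have volume $O(\lambda)$.
Every other $c$ is $\eta$-regular for $\eta:=\lambda K^{-2D-2}$, by Cramer's
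Rule and Taylor's Theorem.
\qed\end{proof}

\subsection{From Maxima to Equations}
The following lemma replaces the equation $\nabla_zF=0$.

\begin{lemma}\label{lemSystem}
Let $F$ and $\varepsilon$ be as in Proposition~\ref{proMax}, with $N\geq1$.
There are $D\in\IN$, an admissible $G(n,x,w)\in\IR^D$ defined for
$w\in\IR^D$, and a cube $W\subseteq\IR^D$ with integer corners, such that the
following holds for all $x$. The set of $c\in[0,1]^D$ for which
\begin{equation}\label{eqOptimal}
G(n,x,w)=c\quad\text{has a solution $w\in W$ with $\zeta(w)$
$\varepsilon$-optimal}
\end{equation}
has volume at least $\frac12$. Here $\zeta(w_0,w_1,\ldots)$ is the point of
$[0,1]^N$ obtained by truncating each of $w_1,\ldots,w_N$ to $[0,1]$.
\end{lemma}
\begin{proof}
After multiplying by a scale we have $|F|\leq1$, and it suffices to achieve
$3\varepsilon$-optimality. We suppress $(n,x)$. Extend $F$ to $\IR^N$ by
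$F(z):=F(\bar z)-|z-\bar z|$, where $\bar z$ is the truncation of $z$. For
$y=(y_0,\ldots,y_N)$ put
\[ H_N(y)\;:=\;\big(F(y_1,\ldots,y_N)-y_0\big)/\varepsilon . \]
For $j=N,N-1,\ldots,0$ we construct admissible systems
$H_j(y_0,\ldots,y_{j-1};w)\in\IR^{D_j}$ in an unknown $w\in\IR^{D_j}$ whose
first coordinates are $y_j,\ldots,y_N$. Call a solution \emph{high} if
$y_0\geq F^*-3\varepsilon$. We maintain two properties.
\begin{enumerate}
\item[(A)] If $H_j\in[0,1]^{D_j}$, then $H_N(y)\in[0,1]$ and
$|w|\leq|y|+N-j$.
\item[(B)] There is a scale $\gamma_j$ such that, for all $c\in[0,1]^{D_j}$
outside a set of volume $o(1)$ uniformly in $x$, the tuples
$(y_0,\ldots,y_{j-1})$ over which $H_j=c$ has a high solution have volume at
least $\gamma_j$. (The point $\IR^0$ has volume $1$.)
\end{enumerate}
By (A), a high solution has $-2\leq y_0\leq F(y_1,\ldots,y_N)\leq1$. Hence
$|y|\leq4$, the unknown $w$ is interior to $W_j:=[-N-5,N+5]^{D_j}$, and the
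truncation of $(y_1,\ldots,y_N)$ is $3\varepsilon$-optimal. So $G:=H_0$ and
$W:=W_0$ will prove the lemma.

For $j=N$, property (A) is trivial. Let $z^*$ be a maximizer. Take
$y_0\in[F^*-3\varepsilon,F^*-2\varepsilon]$, and take $y_1,\ldots,y_{N-1}$
within a sufficiently small scale of the corresponding coordinates of $z^*$.
Then $H_N\geq1$ at $y_N=z_N^*$, while $H_N\to-\infty$ as $y_N\to\infty$. The
Intermediate Value Theorem gives (B).

Now let $j\geq1$, and write $H=H_j$, $u=(y_0,\ldots,y_{j-2})$, $s=y_{j-1}$.
Obtain $\eta$ from Lemma~\ref{lemSard} for $H$ on $W_j$, with
$|(u,s)|\leq4$ and $\lambda=\gamma_j^2$. Define
\[
H_{j-1}(u;s,w,w'):=\Big(H(u,s;w),\;
\frac{H(u,s;w')-H(u,s;w)}{\eta^5},\;\frac{|w'-w|}{\eta^3}-1\Big).
\]
This is a square system of size $2D_j+1$, and it inherits (A).

By Fubini's Theorem and Markov's inequality, for all $c$ outside a set of
volume $O(\gamma_j)$, the $(u,s)$ at which $c$ is not $\eta$-regular have
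volume at most $\gamma_j/2$. Combine this with (B) and project along $s$. For
all $c$ outside a set of volume $o(1)$, we obtain a set of $u$ of volume at
least $\gamma_{j-1}:=\gamma_j^2$ such that, for some $s_0$, the value $c$ is
$\eta$-regular for $H(u,s_0;\cdot)$ and is attained at a high solution.

Fix such $c,u,s_0$, and any $c'\in[0,1]^{D_j}$ and $c''\in[0,1]$. Put
$t:=(1+c'')\eta^3$ and
\[
P_s(w,d):=\big(H(u,s;w),\,H(u,s;w+d)\big),\qquad
\Omega:=\operatorname{int}W_j\times\{|d|<t\}.
\]
Being high depends only on $(u,s)$ and persists when $s$ increases. So for
$s\geq s_0$, the equation $H(u,s;w)=c$ has no solution on $\partial W_j$, and
for $s=5$ it has none at all.

If $H(u,s_0;w)=c$ and $|d|\leq t$, then $|H(u,s_0;w+d)-c|\geq\eta|d|/2$ by
(\ref{eqBilip}). This has two consequences. First, the solutions of
$P_{s_0}=(c,c)$ in $\overline\Omega$ are exactly the points $(w,0)$ with
$H(u,s_0;w)=c$. There is at least one, and each has Jacobian determinant
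$(\det\partial_wH)^2>0$. Second, since $\eta t/2>\eta^5$, the set
$P_{s_0}[\partial\Omega]$ avoids the segment from $(c,c)$ to
$q:=(c,c+\eta^5c')$. So Brouwer's degree \cite{Deimling} satisfies
\[ \deg(P_{s_0},\Omega,q)\;>\;0\;=\;\deg(P_5,\Omega,q). \]
By homotopy invariance, $P_s(w,d)=q$ for some $s\in[s_0,5]$ and
$(w,d)\in\partial\Omega$. Since $w\notin\partial W_j$, we have $|d|=t$. Thus
$(s,w,w+d)$ is a high solution of $H_{j-1}(u;\cdot)=(c,c',c'')$, which proves
(B) for $j-1$.
\qed\end{proof}

\subsection{Following the Solutions}\label{subsecWalk}
Fix $G$ and $W$ as in Lemma~\ref{lemSystem}, a dyadic $c$, and a scale
$\eta$. Write $p=(n,x)$; the objects below depend on $p$, which we mostly
suppress. Put
\[ \theta:=\eta^8,\qquad\tau:=\eta^{10},\qquad\delta:=\eta^{12},\qquad
r(w):=|G(w)-c|/\tau . \]
Let $A=A(w)$ be the matrix with columns $(G(w+\tau e_i)-G(w))/\tau$. Let
$\Phi(w)$ be the truncation to $W$ of
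\[ w-\frac{\det A\cdot\operatorname{adj}A}{\max\{(\det A)^2,\eta^{2D+2}\}}
\,\big(G(w)-c\big). \]
This is a Newton step, made total. Both $r$ and $\Phi$ are admissible. Call
$p$ \emph{calm} if for all $w,w'\in W$:
\begin{enumerate}
\item[(C1)] $r(w)\leq4\;\Rightarrow\;|\Phi(w)-w|\leq\theta/4$;
\item[(C2)] $r(w)\leq4,\;|w'-\Phi(w)|\leq\delta\;\Rightarrow\;r(w')\leq1$;
\item[(C3)] $r(w)\leq4,\;r(w')\leq4,\;|w-w'|\leq\theta\;\Rightarrow\;
|\Phi(w)-\Phi(w')|\leq\delta$.
\end{enumerate}
Regularity cannot be seen from approximate values of $G$. Calmness is weaker,
and it can be tested by a maximization:

\begin{myclaim}\label{clAlarm}
There is an admissible $\Psi(p,w,w')\in[0,1]$ such that $\Psi(p,\cdot,\cdot)$
vanishes on $W^2$ if $c$ is $\eta$-regular for $G(p,\cdot)$, and attains the
value $1$ on $W^2$ if $p$ is not calm.
\end{myclaim}
\begin{proof}
Let $c$ be $\eta$-regular. We show that (C1)--(C3) hold even with the bounds
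in their hypotheses doubled and those in their conclusions halved. Let
$r(w)\leq8$. By (\ref{eqTaylor}), $\|A-G'(w)\|=O(\eta^9)$. Hence
$\|A^{-1}\|\leq2/\eta$ and $|\det A|\geq\eta^{D+1}$. The step
$d=-A^{-1}(G(w)-c)$ has length $O(\eta^9)$ and is not truncated. This gives
(C1). By (\ref{eqTaylor}) once more,
\[ |G(\Phi(w))-c|\;\leq\;\|A-G'(w)\|\,|d|+|d|^2/\eta\;=\;O(\eta^{17}). \]
Now use (\ref{eqBilip}) at the point $\Phi(w)$. In (C2) it gives
$|G(w')-c|=O(\eta^{11})\leq\tau/2$. In (C3) we have
$|\Phi(w)-\Phi(w')|\leq3\theta$, so it gives
$|\Phi(w)-\Phi(w')|=O(\eta^{16})\leq\delta/2$.

To each hypothesis ``$a\leq b$'' assign the number $2-a/b$, and to each
conclusion ``$a\leq b$'' the number $2a/b-1$. For each implication take the
minimum of its numbers. Let $\Psi$ be the maximum of these three minima,
truncated to $[0,1]$.
\qed\end{proof}

Let $p$ be calm. On $\{w\in W:r(w)\leq4\}$, the relation $|w-w'|\leq\theta$
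is transitive by (C1) and (C3), because $\theta/2+2\delta\leq\theta$. Call
its equivalence classes \emph{clusters}. Each has diameter at most
$\theta/2+\delta\leq0.6\,\theta$, and points of different clusters are more
than $\theta$ apart. The cluster of $w$ contains $\Phi(w)$, where $r\leq1$.
Clusters are unions of components of $\{r\leq4\}$, so their number is at most
a constant $M$. A \emph{transversal} consists of one point from each cluster.

\begin{myclaim}\label{clStep}
There is a scale $\sigma$ such that, whenever $p,p'$ are calm and
$|p-p'|\leq\sigma$, every transversal at $p$ with $r\leq3$ is a transversal
at $p'$.
\end{myclaim}
\begin{proof}
Choose $\sigma$ so that $r$ changes by at most $1$ and $\theta$ by a factor
of at most $1.1$. The points then lie in clusters at $p'$, and they are too
far apart to share one. So $p'$ has at least as many clusters as $p$. By
symmetry the numbers agree.
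\qed\end{proof}

\begin{lemma}\label{lemWalk}
Suppose a function in $\calC$ returns, on each input, either ``stop'' or
dyadic points $p_0,p_1$ and a dyadic transversal at $p_0$, where the segment
$[p_0,p_1]$ is calm. Then a function in $\calC$ returns, in the second case,
a dyadic transversal at $p_1$.
\end{lemma}
\begin{proof}
A line has exactly one vertex at each position, so we first give the clusters
unique names. For dyadic $p$, compute a grid in $W$ whose mesh is a power of
two in $[\delta/4,\delta]$. Fix a test in $\calC$ on pairs of $p$ and a grid
point $w$ which
\begin{itemize}
\item accepts if $r(w)\leq1$ and $|\Phi(w)-w|\leq2\delta$, and
\item rejects unless $r(w)\leq2$ and $|\Phi(w)-w|\leq3\delta$.
\end{itemize}
Let $p$ be calm and let $w$ lie in a cluster. By (C1)--(C3), a grid point
nearest to $\Phi(w)$ lies in that cluster and is accepted. Every accepted
point of the cluster is within $4\delta$ of $\Phi(w)$. Conversely, every
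accepted point within $6\delta$ of $\Phi(w)$ belongs to the cluster. The
\emph{name} of the cluster is its lexicographically first accepted point. It
has $r\leq2$, and it is found from any dyadic point of the cluster by $O(1)$
tests.

Divide $[p_0,p_1]$ into $2^\ell$ equal steps, short enough for
Claim~\ref{clStep}; a polynomial $\ell$ suffices. Let the $i$-th vertex be
the sorted list of all names at the $\min\{i,2^\ell\}$-th division point. On
``stop'', let all vertices be empty. The initial vertex comes from the given
transversal, and each vertex yields the next by Claim~\ref{clStep}. By the
same claim, every vertex has as many entries as the given transversal, say
$m$. So a list is the $i$-th vertex iff it consists of $m$ accepted points in
strictly increasing order, each equal to the name computed from it. We have
defined a $\calC$-line. It belongs to $\calC$, and its vertex number $2^\ell$
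is the desired transversal.
\qed\end{proof}

\subsection{Proof of Proposition~\ref{proMax}}
We use induction on $k$, for all $F$, $N\geq1$ and $\varepsilon$ at once. It
suffices to produce $O(1)$ dyadic candidates of which one is
$3\varepsilon$-optimal: compare their approximate values, and replace
$\varepsilon$ by $\varepsilon^2$.

Take $G,W,\zeta$ from Lemma~\ref{lemSystem}. Choose a scale $\rho$ such that
$F$ varies by at most $\varepsilon$ over distance $2\rho$. Take $\eta$ from
Lemma~\ref{lemSard} with $\lambda=\rho^2$, so that $\theta\leq\rho$. We
record:
\begin{itemize}
\item[$(*)$] If $(n,x)$ is calm and (\ref{eqOptimal}) holds, then every
transversal at $(n,x)$ contains a point $w$ for which $\zeta(w)$ is
$2\varepsilon$-optimal.
\end{itemize}

\paragraph{The case $k=0$.}
For each $n$, the $\eta$-regular values $c$ satisfying (\ref{eqOptimal}) have
volume at least $\frac14$, and these sets form a definable family. By
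Lemma~\ref{lemGrid}b), one finite dyadic set meets all of them. For each $c$
in this set, the $n$ for which it works form a finite union of points and
intervals. Hence a single $c$ works for all real $n\geq n_0$, for some
$n_0\in\IN$. All these $n$ are calm by Claim~\ref{clAlarm}. The list of names
at $n_0$ is a fixed finite string. Apply Lemma~\ref{lemWalk} to the segment
$[n_0,n]$, and then $(*)$.

\paragraph{The case $k\geq1$.}
Write $x=(x',s)$. Let $S(n,x',c)$ be the set of $t\in[0,1]$ such that $c$ is
not $\eta$-regular for $G(n,x',t,\cdot)$. It has at most $B$ components, for
a constant $B$. Call $c$ \emph{good} for $(n,x)$ if (\ref{eqOptimal}) holds
and $S(n,x',c)$ contains no interval of length $\rho$. By Fubini's Theorem,
the second condition fails on a set of $c$ of volume at most $\rho$. By
Lemma~\ref{lemGrid}b), one finite dyadic set contains a good $c$ for every
$(n,x)$. We carry out the following for each $c$ in this set, good or not.

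Define functions of $(n,x')$ by $b_0:=1$ and, for $i=0,\ldots,B$,
\[
a_i:=\max\big\{t\cdot\Psi(n,x',t,w,w'):0\leq t\leq b_i,\;w,w'\in W\big\},
\qquad b_{i+1}:=\max\{0,a_i-\rho\}.
\]
After substituting $t=b_i\tilde t$, these are maximizations over a fixed box
with $k-1$ parameters. By the induction hypothesis, applied $B+1$ times, all
$a_i$ and $b_i$ are admissible. Claim~\ref{clAlarm} shows, for every $c$,
that
\begin{equation}\label{eqCalm}
(n,x',t)\text{ is calm whenever }a_i<t\leq b_i .
\end{equation}
For each $i\leq B$ we produce candidates of two kinds.

First, use the induction hypothesis to find $\varepsilon$-optimal points for
$F(n,x',a_i,\cdot)$ and for $F(n,x',b_i,\cdot)$.

Second, run a test that accepts if $a_i+2\rho<s<b_i-2\rho$ and rejects unless
$a_i+\rho<s<b_i-\rho$. If it rejects, stop. Otherwise $[s,b_i]$ is calm by
(\ref{eqCalm}). Let $m$ be the number of clusters at $(n,x',b_i)$. At this
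point consider, for $1\leq j\leq M$, the function on $W^j$
\[
K_j(w^1,\ldots,w^j):=\min\Big(\{2-r(w^a):a\leq j\}\cup
\{4|w^a-w^b|/\theta-3:a<b\leq j\}\Big).
\]
It is admissible with $k-1$ parameters. If $j\leq m$, its maximum is at least
$1$. If $K_j>0$, then the $w^a$ have $r<2$ and lie in different clusters; so
the maximum is at most $0$ for $j>m$. The induction hypothesis therefore
yields $m$ and a dyadic transversal with $r<2$. By Claim~\ref{clStep}, this
is also a transversal at $(n,x',b)$, for a dyadic $b\in[s,b_i]$ within
$\sigma$ of $b_i$. Lemma~\ref{lemWalk} now gives a transversal at $(n,x)$,
and its image under $\zeta$ supplies the candidates. The hypothesis of that
lemma holds on every input, since (\ref{eqCalm}) does not require $c$ to be
good. (On malformed inputs and for small $n$ we stop.)

It remains to show that a good $c$ yields a $3\varepsilon$-optimal candidate.
We claim that $a_B=0$. Otherwise $a_0,\ldots,a_B$ are all positive. The
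maximum defining $a_i$ is then attained at some $t_i\in[a_i,b_i]$ with
$\Psi>0$, so $t_i\in S(n,x',c)$. Moreover
$t_{i+1}\leq a_i-\rho\leq t_i-\rho$. Since $c$ is good, these $B+1$ points
lie in different components of $S(n,x',c)$, a contradiction.

So there is a least $i\leq B$ with $s\geq a_i-\rho$, and for it $s\leq b_i$.
If the test accepts, $(*)$ applies. If it rejects, $s$ is within $2\rho$ of
$a_i$ or $b_i$, and a candidate of the first kind is $3\varepsilon$-optimal.
\qed

\section{Verifiable Lines Reduce to Tame Maximization}\label{secLower}
Let $\calC$ satisfy item iii) of Theorem~\ref{thMain}, and let $v$ be a
$\calC$-line. We encode $v$ in a tame plane curve and place a thin ridge on
top of the curve. Evaluating the ridge takes only verification and a few
steps along the line, while its height reveals the vertices.

The first step makes the line reversible. It is \person{Bennett}'s pebble
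game \cite{Bennett}, used in this way in \cite{AKV,BPR}.

\begin{lemma}\label{lemPebble}
For each $L_0$ there are integers $0\leq a_L(j)<2^L$, for $L\geq L_0$ and
$j\in\IZ$, which vanish unless $0<j<2^L$ and have the following properties,
with $L$ given in unary.
\begin{enumerate}
\item[a)] Functions in $\calC$ decide whether $a=a_L(j)$, and compute
$a_L(j\pm1)$ from $L$, $j$ and $a_L(j)$.
\item[b)] $v$ is computable in polynomial time with the oracle
$(L,j)\mapsto a_L(2j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{move} places or removes a pebble at a position $t\geq1$, provided
that $t=1$ or position $t-1$ is pebbled. Let $R_0(b)$ be the move at $b+1$,
and let $R_m(b)$ be $R_{m-1}(b),R_{m-1}(b+2^{m-1}),R_{m-1}(b)$ in sequence.
Running $R_m(0)$ twice leads from $\emptyset$ to $\{2^m\}$ and back, in
$2\cdot3^m$ moves and with $O(m)$ pebbles. The pebbled set after a given
number of moves is computable in polynomial time from the ternary digits of
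that number.

For $|\omega|\leq m$ and $i\leq2^m$, label a pebble at $t$ with
$v(\omega,\min\{t,i\})$. A labelled configuration can be verified in $\calC$,
and both its neighbors in the run can be computed from it. The middle one
displays $v(\omega,i)$. Code configurations by integers, the empty one by
$0$. Concatenate the runs for all such $(\omega,i)$, write every entry twice,
and pad with zeros. Call the result $a_{q(m)}$, where $q\geq L_0$ is a
sufficiently large strictly increasing polynomial. Let $a_L=0$ for all other
$L$.
\qed\end{proof}

Fix $L_0$ large enough for the estimates below. Let $t_L$ be the increasing
affine map taking $[\frac1{L+1},\frac1L]$ onto $[-2^L,2^{L+1}]$. With
$e_0,e_1$ the standard basis of $\IR^2$, put
\begin{gather*}
\beta_L(t):=\tfrac12\big(\tanh(2L(t+1))-\tanh(2L(t-1))\big),\\
h_L(x):=2^{-L^2}\sum\nolimits_j a_L(j)\,\beta_L\big(t_L(x)-j\big)\,
e_{j\bmod2}.
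\end{gather*}
For real $t$ we have $0<\beta_L<1$ and
\begin{equation}\label{eqTails}
1-\beta_L(t)\leq2e^{-2L}\quad(|t|\leq\tfrac12),\qquad
\beta_L(t)\leq e^{-4L(|t|-1)}\quad(|t|\geq1).
\end{equation}
It follows that
\begin{equation}\label{eqRead}
|t_L(x)-j|\leq\tfrac12\quad\Longrightarrow\quad
\big|2^{L^2}\langle h_L(x),e_{j\bmod2}\rangle-a_L(j)\big|\leq\tfrac18 .
\end{equation}
We split the sum of the $h_L$ into two quasianalytic parts, following the
idea of \person{Mandelbrojt}'s decomposition theorem (see \cite{RSW}). Let
$T_0:=L_0$ and $T_{i+1}:=2^{8^{T_i}}$. Let $\Lambda$ be the union of the
integer intervals $[T_i,T_{i+1})$, either over all even $i$ or over all odd
$i$. Membership in $\Lambda$ is decidable in time polynomial in $L$. Put
$H:=\sum_{L\in\Lambda}h_L$.

\begin{myclaim}\label{clTame}
$H$ is $C^\infty$ with $|H|\leq\frac12$, and its restriction to $[0,1]$ is
tame.
\end{myclaim}
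\begin{proof}
We have $|\tanh|\leq1$ on the strip $|\operatorname{Im}|\leq\pi/4$, and $t_L$
has slope $3L(L+1)2^L$. So $h_L$ is holomorphic and bounded by $2^{-L^2+2L}$
on $|\operatorname{Im}x|\leq4^{-L}$. This gives $|H|\leq\frac12$ and, by
Cauchy's estimate, $|H^{(k)}|\leq k!\,\mu_k$ on $\IR$, where
\[ \mu_k:=\max\big(\{1\}\cup\{2^{-L^2+3L+2Lk}:L\in\Lambda\}\big). \]
This sequence is nondecreasing and logarithmically convex, and $\mu_0=1$.
Suppose $\Lambda$ omits $[T_i,T_{i+1})$. If $2k+5\leq T_{i+1}$, the terms of
$\mu_{k+1}$ with $L\geq T_{i+1}$ are at most $1$, so
$\mu_{k+1}\leq4^{T_i}\mu_k$. Therefore
\[ \sum_k\frac{\mu_k}{(k+1)\mu_{k+1}}\;\geq\;
4^{-T_i}\ln\frac{T_{i+1}-3}{2}. \]
This holds for infinitely many $i$, and the right side tends to infinity.
Apply Fact~\ref{facRSW}.
\qed\end{proof}

Let $\chi(t):=\exp(1-\frac1{1-t})$ for $t<1$ and $\chi(t):=0$ otherwise. For
$y\in[-1,1]^2$ define $f(0,y):=0$ and, for $0<x\leq1$,
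\[
f(x,y):=\exp(-x^{-4})\cdot\big(1+\langle H(x),e_0\rangle\big)\cdot
\chi\big(\exp(2x^{-3})\,|y-H(x)|_2^2\big),
\]
where $|\cdot|_2$ is the Euclidean norm. By Claim~\ref{clTame} and
Fact~\ref{facTame}b), $f$ is tame. Each of its partial derivatives is bounded
by $\exp(-x^{-4}+O(x^{-3}))$, so $f$ is $C^\infty$ and in particular
Lipschitz. Moreover
\begin{equation}\label{eqHeight}
f^*(x)=\exp(-x^{-4})\cdot\big(1+\langle H(x),e_0\rangle\big).
\end{equation}

\begin{myclaim}\label{clEval}
\begin{enumerate}
\item[a)] Given $L,p$ in unary and a rational $x\in[\frac1{L+1},\frac1L]$,
the sum $\widehat H_L(x):=\sum_{L'\in\Lambda\setminus\{L\}}h_{L'}(x)$ can be
approximated up to $2^{-p}$ in $\calC$.
\item[b)] $f$ is $\calC$-computable.
\end{enumerate}
\end{myclaim}
\begin{proof}
a) For $L'\neq L$ and $0<j<2^{L'}$ we have $|t_{L'}(x)-j|\geq2^{L'}+1$. By
(\ref{eqTails}), the terms with $2^{L'}>p$ contribute less than $2^{-p-1}$ in
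total. For each other $L'$, compute the whole sequence $a_{L'}$ in at most
$p$ steps from $a_{L'}(0)=0$.

b) Let dyadic $(x,y)$ and the precision $n$ be given. If $x\leq\frac1{n+1}$,
output $0$. Otherwise $L:=\lfloor1/x\rfloor\leq n$, and it suffices to know
$H(x)$ to $p$ bits, with $p$ polynomial in $n$. If $L\notin\Lambda$, use a).

If $L\in\Lambda$, let $j$ be an integer nearest to $t_L(x)$. Compute
$2^{L^2}\langle y-\widehat H_L(x),e_{j\bmod2}\rangle$ up to $\frac18$ and
round it to an integer $a$. If $f(x,y)\neq0$, then
$|y-H(x)|<e^{-L^3}\leq2^{-L^2}/8$, and (\ref{eqRead}) gives $a=a_L(j)$. So
test whether $a=a_L(j)$. If not, output $0$. If so, walk $O(p)$ steps from
$j$ in both directions. By (\ref{eqTails}), the values found determine
$h_L(x)$ to the required precision, and a) supplies the rest of $H(x)$.
\qed\end{proof}

After rescaling $y$, item iii) shows that $f^*$ is $\calC$-computable. Given
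$L\in\Lambda$ and $0<2j<2^L$, evaluate $f^*$ at the rational point $x$ with
$t_L(x)=2j$, to $O(L^4)$ bits. By (\ref{eqHeight}), Claim~\ref{clEval}a) and
(\ref{eqRead}), this determines $a_L(2j)$. The two choices of $\Lambda$ cover
all $L\geq L_0$. Hence $v\in\calC$ by Lemma~\ref{lemPebble}b), and
Theorem~\ref{thMain} is proved. \qed

\section{Effective Openness and Growth}\label{secGrowth}
We treat both parts of Theorem~\ref{thGrowth} together. Quantifiers are
replaced by limits of compact sets, as in \person{Wilkie}'s Theorem of the
Complement \cite{Wilkie}. The growth bound then supplies the rates of
convergence.

Let $I=[-1,1]$, and consider $\emptyset$-definable functions
$g(t_1,\ldots,t_r,x)$ of $t_j\geq1$ and $x\in I^d$.
\begin{itemize}
\item In \emph{setting a)} we assume the hypothesis and condition i) of
Theorem~\ref{thGrowth}a). We call $g$ \emph{effective} if it is computable.
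\item In \emph{setting b)} we assume the hypothesis of
Theorem~\ref{thGrowth}b) and that $\calR$ is polynomially bounded. We call
$g$ \emph{effective} if $g(2^{K_1n},\ldots,2^{K_rn},x)$ is admissible in
$(\calR,\exp)$ for all positive integers $K_j$. For $r=0$ this means
$\calC$-computable.
\end{itemize}
Effective functions are closed under minimization over cubes. This is
classical in setting a) \cite{Weihrauch}, and it is Proposition~\ref{proMax}
in setting b).

For compact $Z\subseteq I^d$ put $d_Z(x):=\min\{3,\operatorname{dist}(x,Z)\}$,
so that $d_\emptyset=3$. Convergence of such sets means uniform convergence
of these functions. By Dini's Theorem, decreasing families converge to their
intersection, and increasing ones to the closure of their union.

\begin{lemma}\label{lemLimit}
Let $g$ be effective, and take limits in the order
$\lim_{t_1\to\infty}\cdots\lim_{t_r\to\infty}$.
\begin{enumerate}
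\item[a)] If $g$ converges to $g_\infty$, each limit being uniform in $x$,
then $g_\infty$ is effective.
\item[b)] If $g\geq0$ and the zero sets of $g(t_1,\ldots,t_r,\cdot)$ converge
to $Z$, then $d_Z$ is effective.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The set $Q$ of all $(t_0,\ldots,t_r)\in[1,\infty)^{r+1}$ with
$\sup_x|g-g_\infty|\leq1/t_0$ is $\emptyset$-definable. Take a
$\emptyset$-definable cell decomposition compatible with $Q$ and with
$[1,\infty)^{r+1}$. Its top cell has the form
\[ \{\,t_0>a,\quad t_j>\xi_j(t_0,\ldots,t_{j-1})\text{ for }j=1,\ldots,r\,\}
\]
with continuous $\xi_j$. By hypothesis it meets $Q$, so it lies in $Q$. Fix
an integer $a'>a$, and define closed sets
\[ E_0:=[a',\infty),\qquad E_j:=\big\{(t,t_j):t\in E_{j-1},\;
t_j\geq\max\{t_{j-1},\xi_j(t)+1\}\big\}. \]
The part of $E_{j-1}$ with $t_{j-1}\leq u$ is compact. Let $\psi(u)$ be the
maximum of $u$ and of all values of $\xi_j+1$ on these parts, for $j\leq r$.
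Then $\psi$ is $\emptyset$-definable, and every tuple with $t_0\geq a'$ and
$t_j\geq\psi(t_{j-1})$ for all $j$ lies in $E_r\subseteq Q$.

Put $t_0:=2^n$. In setting a), put $t_j:=b(t_{j-1})$ for a computable bound
$b:\IN\to\IN$ on $\psi$. In setting b), put $t_j:=t_{j-1}^K$ for a large
integer $K$. For large $n$, the function $g(t_1,\ldots,t_r,\cdot)$ is then
within $2^{-n}$ of $g_\infty$. It provides both the approximate values and
the modulus of continuity.

b) As $t_{r+1}\to\infty$, the effective function
\[ \min\Big\{3,\;\min_{y\in I^d}
\big(|x-y|+t_{r+1}\,g(t_1,\ldots,t_r,y)\big)\Big\} \]
increases to the truncated distance from the zero set of
$g(t_1,\ldots,t_r,\cdot)$. The convergence is uniform by Dini's Theorem.
Apply a).
\qed\end{proof}

Call $A\subseteq I^d$ \emph{basic} if it is the zero set of a nonnegative
effective function of $x$ alone. Basic sets are closed under finite unions
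and intersections. So the finite unions of differences of basic sets form a
Boolean algebra $\calB_d$.

\begin{lemma}\label{lemProject}
Let $A,B\subseteq I^{d+e}$ be basic, $e\geq0$, and let $X\subseteq I^d$ be
the projection of $A\setminus B$. Then $\overline X$ is basic and
$X\in\calB_d$.
\end{lemma}
\begin{proof}
We use induction on $\dim X$, the case $X=\emptyset$ being trivial. Let $A$
and $B$ be the zero sets of $\alpha$ and $\beta$, and put
\[ g(t,x):=\min_{y\in I^e}\big(\alpha(x,y)+\max\{0,1/t-\beta(x,y)\}\big). \]
The zero sets $X_t$ of $g(t,\cdot)$ increase with $t$ and have union $X$. By
Lemma~\ref{lemLimit}b), $d_C$ is effective for $C:=\overline X$.

The zero set of $d_C(x)+\max\{0,1/t'-g(t,x)\}$ converges to
$\overline{C\setminus X_t}$ as $t'\to\infty$. These sets decrease, as
$t\to\infty$, to $Y:=\bigcap_t\overline{C\setminus X_t}$. So $Y$ is basic as
well. A point of $C\setminus Y$ lies in some $X_t$, whence
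$X=(C\setminus Y)\cup(X\cap Y)$. The second term is the projection of
$(A\cap(Y\times I^e))\setminus B$, and it is covered by the countably many
sets
\[ X_t\cap\overline{C\setminus X_t}\;\subseteq\;
\overline{C\setminus X_t}\setminus(C\setminus X_t),\qquad t=1,2,\ldots \]
By Fact~\ref{facTame}a), each has dimension less than $\dim C=\dim X$, and
hence so does $X\cap Y$. By induction, $X\cap Y\in\calB_d$.
\qed\end{proof}

\subsection{Proof of Theorem~\ref{thGrowth}}
Let $\kappa$ apply $x\mapsto x/(1+|x|)$ to each coordinate.

\begin{myclaim}\label{clAll}
In both settings, $\overline{\kappa[X]}$ is basic for every
$\emptyset$-definable $X\subseteq\IR^d$.
\end{myclaim}
\begin{proof}
Let $f$ be addition, multiplication or some $f_i$, in setting b) extended by
truncating its argument. The zero sets of the effective function
$\min_{|y|\leq1}|x-\kappa(ty,f(ty))|$ increase with $t$, and their union is
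the $\kappa$-image of the graph of $f$. So the closure of this image is
basic. The graph is closed, so the image itself is obtained from its closure
by removing the boundary of the cube, which is basic too.

The order and the constants $0,1$ are definable from $+$ and $\cdot$. Thus
every $\emptyset$-definable set arises from these graphs and from diagonals
by adding and permuting variables, Boolean operations and projections. By
Lemma~\ref{lemProject} and induction, $\kappa[X]\in\calB_d$. The same lemma
with $e=0$ shows that its closure is basic.
\qed\end{proof}

\begin{proof}[Theorem~\ref{thGrowth}a]
i)$\Rightarrow$ii). Let $U$ be open and $\emptyset$-definable. By
Claim~\ref{clAll}, the closure of $\kappa[\IR^d\setminus U]$ is the zero set
of a computable $\alpha\geq0$. Then $U=\{\alpha\circ\kappa>0\}$ is r.e.\
open.

ii)$\Rightarrow$iv). Let $f$ be open with open domain $X$, and write $B(x,r)$
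for open Euclidean balls. The interior $O$ of
\[ \{(x,r,y,s):\;r,s>0,\;B(y,s)\subseteq f[B(x,r)\cap X]\} \]
is $\emptyset$-definable, so its rational points can be enumerated. Given
rational balls $B(x_j,r_j)$ with union $U\subseteq X$, list all rational
$B(y,s)$ with $(x_j,r_j,y,s)\in O$ for some $j$. These balls lie in $f[U]$.
Conversely let $z\in B(x_j,r_j)$. A small ball $V$ around $z$ lies in
$B(x,r)$ for all $(x,r)$ near $(x_j,r_j)$. As $f[V]$ is open, it contains the
closure of a rational ball $B(y,s)\ni f(z)$. Then $(x_j,r_j,y,s)\in O$, so
the list exhausts $f[U]$.

ii)$\Rightarrow$iii). Argue in the same way with the condition
``$B(x,r)\subseteq X$ and $f[B(x,r)]\subseteq B(y,s)$''. This enumerates the
pre-images of rational balls.

iii)$\Rightarrow$i) and iv)$\Rightarrow$i). Given $\psi$, the function
$\tilde\psi(x):=|\psi(\max\{x,n_0\})|$ is continuous for a large integer
$n_0$, and it suffices to bound $\tilde\psi$. Under iii) it is computable.
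Under iv), the homeomorphism $(x,y)\mapsto(x,y+\tilde\psi(x))$ maps the upper
half-plane to an r.e.\ open set. Searching for an integer $m$ with $(j,m)$ in
this set yields $m>\tilde\psi(j)$.
\qed\end{proof}

\begin{proof}[Theorem~\ref{thGrowth}b]
Let $\calR$ be polynomially bounded and let $f$ be continuous and
$\emptyset$-definable. After rescaling, $f:I^d\to I$. By Claim~\ref{clAll},
its compact graph is the zero set of $\alpha\circ\kappa$ for an effective
$\alpha\geq0$. Then
\[ f(x)=\lim_{t\to\infty}\,\min_{y\in I}\big(y+t\,\alpha(\kappa(x,y))\big), \]
uniformly by Dini's Theorem. So $f$ is $\calC$-computable by
Lemma~\ref{lemLimit}a).

If $\calR$ is not polynomially bounded, it defines $\exp$ by
Fact~\ref{facTame}c). The parameters can be quantified away, as $\exp$ is the
only solution of $E'=E$, $E(0)=1$. The function $1/\ln(e/x)$, extended by
$0$ at $0$, is then continuous and $\emptyset$-definable on $[0,1]$, but it
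has no polynomial modulus of continuity.
\qed\end{proof}

\section{Conclusion}
For smooth functions, one real quantifier costs as much as $\NP$. For tame
functions, any fixed number of alternating minima and maxima costs exactly as
much as fast-forwarding verifiable lines, which lies within $\UU$. Passing
from minima and maxima to exact first-order definitions requires only a bound
on growth, and that bound is also necessary.

Two questions are not settled here. The hard functions of
Section~\ref{secLower} use $\exp$; we do not know whether maximization
preserves polynomial time in every polynomially bounded structure. Also, a
transexponential o-minimal structure has recently been announced
\cite{Transexp}; we have not determined whether the growth condition in
Theorem~\ref{thGrowth}a) can fail for computable generators.

\end{document}
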